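\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[H\"ormander's theorem up to the boundary]{H\"ormander's theorem up to the boundary for the multi-factor term structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the term structure equation for models with any number of nonnegative and real-valued factors. The covariance matrix may be singular everywhere. We show that H\"ormander's theorem extends to the boundary of the state space, corners included: under a bracket condition, the price of every bounded measurable claim is infinitely differentiable up to the boundary. It therefore satisfies the boundary conditions obtained by restricting the equation. The boundary may be attainable, and a strictly inward drift may be arbitrarily small. Absorbing faces are also allowed. For analytic coefficients with inward drift, the usual bracket condition in the interior is both necessary and sufficient.
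\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The price of an interest rate derivative can be computed as an expected value or as the solution of a parabolic equation. If some factors are kept nonnegative by a volatility that vanishes at zero, the second method requires knowledge of how the expected value behaves at the boundary. Indeed, the equation may have several bounded solutions with the same terminal value; see \cite{HLW}. For one factor and a continuously differentiable payoff, Ekstr\"om and Tysk \cite{ET} showed that the price is $C^1$ up to the boundary, and that it satisfies the condition found by setting $x=0$ in the equation.

In practice, models have several factors and payoffs have kinks and jumps. Moreover, the covariance matrix is often singular in the interior as well. This happens, for instance, as soon as the claim depends on a compounded or averaged rate. We therefore consider factors
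\begin{equation}\label{sde}
dX(t)=b(X(t),t)\,dt+\sigma(X(t),t)\,dW
\end{equation}
with values in $E=[0,\infty)^m\times\R^{d-m}$, a short rate $r(X(t),t)$, and the price
\begin{equation}\label{price}
u(x,t)=\EE_{x,t}\bigl[e^{-\int_t^Tr(X(s),s)\,ds}g(X(T))\bigr]
\end{equation}
of a claim $g$ which is merely bounded and measurable. With $a=\frac12\sigma\sigma^{\mathsf T}$, the term structure equation is
\begin{equation}\label{tse}
u_t+\sum_{j,k}a_{jk}u_{x_jx_k}+\sum_jb_ju_{x_j}=ru.
\end{equation}
At a point where $x_i=0$ for all $i$ in a set $J\subseteq\{1,\dots,m\}$, it formally reduces to the boundary condition
\begin{equation}\label{bc}
u_t+\sum_{j,k\notin J}a_{jk}u_{x_jx_k}+\sum_jb_ju_{x_j}=ru.
\end{equation}

In the interior, the regularity of $u$ is governed by the theorem of H\"ormander \cite{H}, in the form given by Ole\u{\i}nik and Radkevi\v{c} \cite{OR}. That theorem says nothing at the boundary, since a coefficient like the one in $x\partial_x^2$ has no smooth nonnegative extension. In fact, its conclusion fails there for general solutions: if $0<\nu<1$, then $x^{1-\nu}$ solves $xu_{xx}+\nu u_x=0$.

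The existing theory at the boundary relies on ellipticity, on smooth data or on explicit formulas. Daskalopoulos and Hamilton \cite{DH} and Feehan and Pop \cite{FP} obtain regularity up to a flat boundary when $a$ is the distance to the boundary times an elliptic matrix. The closest result to ours is due to Epstein and Mazzeo \cite{EM}. They prove smoothing on manifolds with corners for operators that are elliptic in the interior and modeled on $\sum x_i\partial_i^2+\Delta$ at each corner. Regularity for smooth data is studied in \cite{Eth,KN}, stochastic volatility models in \cite{BKX,ET10}, and densities of affine models in \cite{FMS}. Martingale problems in the orthant are treated in \cite{ABBP,DP}. We know of no earlier result that gives smoothing up to such a boundary from a general bracket condition.

In the present paper we prove such a result. Suppose that the drift points strictly inward on each face of $E$. We show that if the bracket condition holds in the interior, and deteriorates at most like a power of the distance to the boundary, then $u$ is smooth up to the boundary and (\ref{bc}) holds classically. No Feller condition is imposed, so the faces and the corners may be attainable. We also allow absorbing faces, and we prove a local version: every Lipschitz solution of the equation is smooth up to the boundary. For analytic coefficients the power bound is automatic, and we obtain a necessary and sufficient condition.

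The starting point is an observation used in \cite{ET}: differentiating the equation in a normal direction increases the inward drift. We combine it with Bernstein's method, in the degenerate form due to Ole\u{\i}nik \cite{OR}. The derivatives then solve equations with different drifts, and a single weighted sum of squares can only be controlled if the inward drift is large enough. A similar restriction appears in \cite{DeB}. The main new ingredient is a maximum of quadratic forms, each adapted to one derivative, which removes this restriction. It forces the largest weighted derivative to occur at a controlled distance from the boundary, where interior estimates apply.

In Section~\ref{main} we state the assumptions and the main result, Theorem~\ref{thm}, and we reduce it to an a priori estimate. This estimate is proved in Sections~\ref{interior}, \ref{inward} and~\ref{absorbing}. Section~\ref{analytic} contains the characterization for analytic coefficients.

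\section{Assumptions and the main result}\label{main}

A function on a relatively open subset of $E\times\R$ is called \emph{smooth} if all its derivatives are continuous up to the boundary. We write $z=(x,t)$ and
\[
A=\partial_t+\sum_{j,k}a_{jk}\partial_j\partial_k+\sum_jb_j\partial_j,\qquad P=A-r.
\]

\begin{hypothesis}\label{hyp}
The function $\sigma$ is continuous, the functions $a$, $b$ and $r\ge0$ are smooth on $E\times\R$, and $|b|+|\sigma|\le C(1+|x|)$ on bounded time intervals. For each $i\le m$ we have $a_{ii}=0$ on the face $\{x_i=0\}$, and this face is of one of two types:
\begin{itemize}
\item \emph{inward}, meaning that $b_i>0$ on the face;
\item \emph{absorbing}, meaning that $b_i=0$ and $\partial_ia_{ii}>0$ on the face.
\end{itemize}
\end{hypothesis}

Since $a$ is nonnegative definite, its whole $i$th row vanishes on $\{x_i=0\}$. Thus
\begin{equation}\label{div}
a_{ij}=x_ic_{ij}\quad(i\le m),\qquad c_{ij}=x_jc'_{ij}\quad(i,j\le m,\ i\ne j),
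\end{equation}
with $c_{ij}$ and $c'_{ij}$ smooth. Equation (\ref{sde}) has an $E$-valued weak solution from every starting point. To see this, compose the coefficients with the projection onto $E$, apply Skorokhod's existence theorem, and note that $X_i$ cannot decrease while it is negative. A solution that starts on an absorbing face stays there, by Gronwall's lemma. Likewise, $P$ restricts to an operator of the same kind on any intersection of absorbing faces.

Define vector fields by
\begin{equation}\label{fields}
Y_j=\sum_ka_{jk}\partial_k\quad(j\ge1),\qquad Av=\sum_{j\ge1}\partial_j(Y_jv)+Y_0v,
\end{equation}
and put $V_i=Y_i/x_i=\sum_jc_{ij}\partial_j$ for $1\le i\le m$. For $I=(j_1,\dots,j_\ell)$ let $|I|=\ell$ and $Y_I=[Y_{j_1},[Y_{j_2},\dots,Y_{j_\ell}]]$. The \emph{bracket condition} holds at a point if the fields $Y_I$ span $\R^{d+1}$ there. Let
\[
\delta(z)=\min\{1,x_1,\dots,x_m\}.
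\]
We say that $P$ is of \emph{finite type} if every point, including every boundary point, has a neighborhood on which
\begin{equation}\label{type}
\sum_{|I|\le\ell}(Y_I\cdot\xi)^2\ge c\,\delta^M|\xi|^2,\qquad\xi\in\R^{d+1},
\end{equation}
for some $\ell$, $M$ and $c>0$.

\begin{assumption}\label{ass}
The operator $P$ is of finite type, and so is its restriction to each intersection of absorbing faces.
\end{assumption}

For a restriction, the fields and $\delta$ are formed with the remaining variables. If all faces are inward, the second requirement is void. For analytic coefficients, (\ref{type}) follows from the bracket condition at interior points alone; see Section~\ref{analytic}.

\begin{definition}
A \emph{classical solution} is a function $v\in C(E\times[0,T])$ with $v(\cdot,T)=g$ which is locally Lipschitz in $x$ on $E\times(0,T)$, and which is of class $C^{2,1}$ and satisfies (\ref{tse}) in the interior.
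\end{definition}

For one factor, this class contains the classical solutions of \cite{ET}. Our main result is the following.

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp} and Assumption~\ref{ass}. Then (\ref{sde}) has a unique solution in law. For every bounded Borel function $g$, the price $u$ is smooth on $E\times(-\infty,T)$, and it satisfies (\ref{tse}) and all the boundary conditions (\ref{bc}). For each compact $K\subset E\times(-\infty,T)$ and each $N$ there is a constant $C$, independent of $g$, such that
\begin{equation}\label{greeks}
\|u\|_{C^N(K)}\le C\sup|g|.
\end{equation}
If $g$ is also continuous, then $u$ is the unique bounded classical solution.
\end{theorem}

There is also a local statement, which involves no growth or sign conditions. It applies in coordinate charts to other state spaces, such as a simplex or a ball.

\begin{theorem}\label{local}
Let $U\subset E\times\R$ be relatively open. Suppose that $a$, $b$ and $r$ are smooth in $U$, and that the conditions on the faces and Assumption~\ref{ass} hold in $U$. Let $v\in C(U)$ be locally Lipschitz in $x$ and of class $C^{2,1}$ in the interior. If $Pv=f$ in the interior, where $f$ is smooth on $U$, then $v$ is smooth on $U$.
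\end{theorem}

The functions $x^{1-\nu}$ from the Introduction show that the Lipschitz condition cannot be replaced by a H\"older condition with a fixed exponent below one.

\begin{example}
Consider a square-root short rate with stochastic volatility, together with the accrued interest:
\begin{align*}
dX_1&=(p_1-k_1X_1)\,dt+\sqrt{X_1X_2}\,dW_1,\\
dX_2&=(p_2-k_2X_2)\,dt+\sqrt{X_2}\,dW_2,\\
dX_3&=X_1\,dt.
\end{align*}
Here $m=2$, $r=x_1$ and $p_1,p_2>0$. The model is not affine, $a$ is singular everywhere, and $c_{11}$ vanishes on the face $\{x_2=0\}$. The determinant of $Y_0,Y_1,Y_2,[Y_1,Y_0]$ is $\p x_1^2x_2^3/8$, so (\ref{type}) holds. Hence every bounded claim, for instance a digital option on the compounded rate, has a smooth price. At the corner this price satisfies $u_t+p_1u_{x_1}+p_2u_{x_2}=0$.
\end{example}

\begin{remark}
Neither of our two assumptions can simply be dropped. In \cite{ET} it is noted that for $b=x/2$, $a=x^2$ and $r=x$, the claim $e^{-2\sqrt x}$ has price $e^{-2\sqrt x}$. Here the face is of neither type.

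Next, in the spirit of \cite{KS}, let
\[
P=\partial_t+x\partial_x^2+\partial_x+e^{-1/x^2}\partial_y^2,\qquad g=\sum_{k\ge1}2^{-k}\cos(4^ky).
\]
The face is inward and the spatial part is elliptic in the interior, but (\ref{type}) fails. We have $u(0,y,t)=\sum2^{-k}m_k\cos(4^ky)$, where $m_k=\EE\exp(-16^k\int_t^Te^{-1/X^2}ds)$ and $2X$ is the squared modulus of a planar Brownian motion. The event $\sup X\le(k\log16)^{-1/2}$ gives $m_k\ge ce^{-C\sqrt k}$. Thus $u(0,\cdot,t)$ is not Lipschitz.

We do not treat faces on which $b_i$ vanishes at some points but not at others. Such faces are allowed in \cite{EM} under ellipticity, and in \cite{ET} for one factor and $C^1$ payoffs. The coefficients in \cite{ET} are also less regular than ours.
\end{remark}

Both theorems rest on an a priori estimate in which time plays no special role. We write $x_{d+1}=t$ and allow operators
\[
P=A-r,\qquad A=\sum_{j,k\le d+1}a_{jk}\partial_j\partial_k+\sum_{j\le d+1}b_j\partial_j,
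\]
with $a$ nonnegative definite and $r$ of any sign. The fields $Y_j$ are still given by (\ref{fields}). A family of such operators is \emph{uniform} on $U$ if the following hold locally in $U$, with constants independent of the operator:
\begin{itemize}
\item all derivatives of the coefficients are bounded;
\item each face is inward for all the operators or absorbing for all of them, with $b_i$, respectively $c_{ii}$, bounded away from zero on it;
\item the inequalities (\ref{type}) required by Assumption~\ref{ass} are valid.
\end{itemize}

\begin{proposition}\label{apriori}
Consider a uniform family on $U$, a compact set $K\subset U$ and an integer $N$. There are a compact set $K'\subset U$ and constants $C$, $N'$ such that
\[
\|u\|_{C^N(K)}\le C\bigl(\|u\|_{C^0(K')}+\|Pu\|_{C^{N'}(K')}\bigr)
\]
for all $P$ in the family and all smooth $u$ on $U$.
\end{proposition}

We postpone the proof and first deduce the theorems. The first lemma produces smooth solutions.

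\begin{lemma}\label{solve}
Let $A$ and $U$ be as in Theorem~\ref{local}. Let $q\ge0$ and $F$ be smooth on $U$, with $|F|\le Lq$ for a constant $L$. Then there is a smooth function $w$ on $U$ with $Aw=qw-F$ and $|w|\le L$.
\end{lemma}

\begin{proof}
We use the following result of Epstein and Mazzeo \cite[Chapters 10 and 11]{EM}. Let $\mathcal L$ be a second order operator on a compact manifold with corners, with smooth coefficients and no zero order term, which is elliptic in the interior. Suppose that near each boundary point it has the structure (\ref{div}), with $c_{ii}>0$, with the tangential block of $a$ positive definite, and with a drift that does not point outward. Then $w-\mathcal Lw=h$ has a smooth solution for each smooth $h$. By the maximum principle, $\sup|w|\le\sup|h|$.

Choose smooth functions $0\le\chi_n\le1$, with compact support in $U\cap\{|z|<n\}$, which equal one on any given compact subset of $U$ for large $n$. On $[0,n]^m\times(\R/2n\mathbb Z)^{d+1-m}$ define
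\[
A_n=\chi_nA+\frac1n\Bigl(\sum_{i\le m}x_i\Bigl(1-\frac{x_i}n\Bigr)\partial_i^2+\sum_{m<j\le d+1}\partial_j^2\Bigr),\qquad q_n=\chi_nq+\frac1n.
\]
The quoted result applies to $\mathcal L=A_n/q_n$. It gives smooth $w_n$ with $A_nw_n=q_nw_n-\chi_nF$ and $|w_n|\le L$.

On a relatively compact subset of $U$, the operators $A_n-q_n$ with $n$ large form a uniform family. Only (\ref{type}) needs to be checked. The brackets of $A_n$ differ from those of $A$ by $O(1/n)$, and the matrix of $A_n$ is at least $\delta/(2n)$ times the identity. The left-hand side of (\ref{type}) for $A_n$ is therefore at least
\[
\max\bigl\{\tfrac c2\delta^M-Cn^{-2},\ \tfrac14\delta^2n^{-2}\bigr\}|\xi|^2\ge c'\delta^{M+2}|\xi|^2.
\]
The same holds for the restrictions. By Proposition~\ref{apriori}, a subsequence of $w_n$ converges locally uniformly, together with all derivatives. The limit is the required function.
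\end{proof}

The second lemma is a boundary maximum principle of a familiar type; compare \cite{DH,Fe}.

\begin{lemma}\label{max}
Let $A$ and $U$ be as in Theorem~\ref{local}. Let $v\in C(U)$ be locally Lipschitz in $x$ and $C^{2,1}$ in the interior, and suppose that $Av$ extends continuously to $U$. If $v$ has a local maximum at $z_0\in U$, then $Av(z_0)\le0$.
\end{lemma}

\begin{proof}
On a small compact neighborhood of $z_0$, maximize
\[
v-|z-z_0|^4+\varepsilon\sum x_i\log(1/x_i),
\]
where the sum is over the faces through $z_0$. The maximum points $z_\varepsilon$ tend to $z_0$ as $\varepsilon\to0$. They lie in the interior, because $x\log(1/x)$ has infinite slope at zero. Since $b_i\ge-Cx_i$,
\[
A\bigl(x_i\log(1/x_i)\bigr)=b_i\bigl(\log(1/x_i)-1\bigr)-c_{ii}\ge-C.
\]
Hence $Av(z_\varepsilon)\le o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $z_0\in U$, and shrink $U$ to a box around $z_0$ whose closure lies in the original set. Multiplying $v$ by $e^{\lambda t}$, we may assume that $r\ge1$. Choose a smooth $\chi\ge0$ that vanishes near $z_0$ and equals one outside a compact subset of $U$. Choose a smooth $\kappa\ge0$ that vanishes near $z_0$ and equals one on $\supp\chi$.

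Given $\varepsilon\in(0,1)$, let $\tilde v$ be a polynomial with $|\tilde v-v|\le\varepsilon$ on $U$. Put $L=1+\sup|v|+\sup|f|$, and let $k>2L\sup|A\chi|/\varepsilon$. Lemma~\ref{solve} gives a smooth $w$ with
\[
Pw=f+k\kappa(w-\tilde v),\qquad|w|\le L.
\]
Let $e=w-v$. The function $e-2L\chi$ is nonpositive outside a compact subset of $U$. If its maximum exceeded $2\varepsilon$, then at the maximum point Lemma~\ref{max} would give
\[
0\ge re+k\kappa(e+v-\tilde v)-2LA\chi\ge2\varepsilon+k\kappa\varepsilon-2LA\chi>0,
\]
which is impossible. The same argument applies to $-e$.

Thus, on a fixed neighborhood of $z_0$, we have $|w-v|\le2\varepsilon$, $Pw=f$ and $|w|\le L$. By Proposition~\ref{apriori}, each derivative of $w$ is bounded near $z_0$ independently of $\varepsilon$. Hence $v$ is smooth there.
\end{proof}

\begin{proof}[Proof of smoothness in Theorem~\ref{thm}]
First let $g$ be smooth with compact support. Choose nonnegative $\kappa_k\in C_c^\infty((T-1/k,T))$ with $\int\kappa_k\,dt=k$. By Lemma~\ref{solve} there are smooth functions $w_k$ on $E\times\R$ with
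\[
Pw_k=\kappa_k(w_k-g),\qquad|w_k|\le\sup|g|.
\]
Let $X$ be any weak solution starting from $x$ at time $t<T$, and let $D_s=\exp(-\int_t^sr)$. It\^o's formula gives
\[
w_k(x,t)=\EE\Bigl[\int_t^T\kappa_k(s)e^{-\int_t^s\kappa_k}D_sg(X(s))\,ds+e^{-\int_t^T\kappa_k}D_Tw_k(X(T),T)\Bigr].
\]
By bounded convergence, $w_k(x,t)\to\EE[D_Tg(X(T))]$. The limit therefore does not depend on the choice of weak solution. Taking $r=0$, we see that the one-dimensional distributions are unique for every starting point. This implies uniqueness in law; see \cite[Section 6.2]{SV}.

On any compact subset of $E\times(-\infty,T)$ we have $Pw_k=0$ for large $k$. By Proposition~\ref{apriori}, $u$ is smooth and $Pu=0$ up to the boundary. The same proposition shows that the set of bounded $g$ for which this is true is closed under bounded pointwise convergence. By the monotone class theorem, it contains all bounded Borel functions. Finally, (\ref{bc}) follows from (\ref{div}), and (\ref{greeks}) follows from Proposition~\ref{apriori}.
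\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm}]
Let $g$ be bounded and continuous. Locally uniformly in $x$ we have
\begin{equation}\label{moment}
\EE_{x,t}\sup_{t\le s\le T}|X(s)-x|^2\le C(T-t)
\end{equation}
for $t$ close to $T$. Hence $u$ is continuous up to time $T$, and it is a bounded classical solution. Any bounded classical solution $v$ is smooth on $E\times(0,T)$ by Theorem~\ref{local}. It\^o's formula and bounded convergence then give $v=u$.
\end{proof}

\begin{remark}
The price is also smooth for unbounded payoffs and for rates of any sign, provided that the price of $|g|$ is locally bounded. Indeed, truncate $g$, and truncate $r$ smoothly from below. The resulting prices are smooth, they are dominated by the price of $|g|$, and they converge pointwise to $u$. Now apply Proposition~\ref{apriori}.
\end{remark}

It remains to prove Proposition~\ref{apriori}. From now on, constants are independent of $u$ and of the operator in the family.

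\section{An estimate of the derivatives in the interior}\label{interior}

In this section we show that the derivatives grow at most like a power of $1/\delta$. The argument is the proof of H\"ormander's theorem given by Kohn \cite{K} and by Ole\u{\i}nik and Radkevi\v{c} \cite{OR}. We include it because we need to know how the constants depend on $\delta$. We begin with Ole\u{\i}nik's inequality.

\begin{lemma}\label{oleinik}
Let $a$ be a nonnegative definite matrix function which is bounded in $C^2$ on a fixed neighborhood of a set $K$. On $K$ we have, for all $l$ and all symmetric matrices $w$,
\[
\Bigl(\sum_{j,k}(\partial_la_{jk})w_{jk}\Bigr)^2\le C\sum_{j,k,p}a_{jk}w_{jp}w_{kp}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, a nonnegative function $f$ that is bounded in $C^2$ satisfies $|\partial_lf|^2\le Cf$ on $K$. Apply this to $f=ae\cdot e$, where $e$ runs through an orthonormal basis of eigenvectors of $w$.
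\end{proof}

\begin{proposition}\label{int}
Consider a uniform family on $U$, relatively open sets $U_1\Subset U_0\Subset U$, and integers $N$, $k$. There are $C$, $q_0$ and $N'\ge N$ such that
\[
|\partial^\alpha u(z)|\le C\delta(z)^{-q_0}\Bigl(\sup_{U_0}\delta^k|u|+\|Pu\|_{C^{N'}(U_0)}\Bigr)
\]
for all smooth $u$, all interior points $z\in U_1$ and all $|\alpha|\le N$.
\end{proposition}

\begin{proof}
Let $\varrho$ be a small fixed multiple of $\delta(z)$. Rescale the ball with center $z$ and radius $\varrho$ to the unit ball $B_1$. Multiply the operator by $\varrho^2$, and by a function in $C_c^\infty(B_1)$ which is nonnegative and equals one on $B_{3/4}$. We keep the notation $P$ for the result. Its coefficients are defined on $\R^{d+1}$, and their derivatives are bounded independently of $z$. On $B_{3/4}$, each bracket has been multiplied by a power of $\varrho$. Thus (\ref{type}) holds there with lower bound $c\varrho^{M'}|\xi|^2$ for some $M'$.

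Let $\|\cdot\|_s$ be the norm of $H^s(\R^{d+1})$, let $\Lambda=(1-\Delta)^{1/2}$, and let $\Psi^s$ be the class of pseudodifferential operators of order $s$. For real Schwartz functions $v$, put
\[
Q(v)=\int a\nabla v\cdot\nabla v,\qquad\en v=Q(v)^{1/2}+\|v\|_0,\qquad n(v)=\|Pv\|_0+\|v\|_0.
\]

\emph{Step 1: energy estimates.} Integration by parts gives
\begin{equation}\label{e1}
\en v^2\le2|(Pv,v)|+C\|v\|_0^2\le Cn(v)^2.
\end{equation}
Also, $\|Y_jv\|_0^2\le CQ(v)$ for $j\ge1$. Write $Y_0=P-A_0+r$, where $A_0=\sum\partial_jY_j$. Then the Cauchy--Schwarz inequality for $Q$ shows that
\begin{equation}\label{e2}
|(Y_jv,v')|\le Cn(v)\en{v'}\qquad\text{for all }j\ge0.
\end{equation}
If $T\in\Psi^s$ has a real or a purely imaginary principal symbol, then $T^*[P,T]$ has order $2s+1$ and a purely imaginary principal symbol. Hence
\begin{equation}\label{skew}
|(T^*[P,T]v,v)|\le C\|v\|_s^2,
\end{equation}
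and the same holds with $A_0$ in place of $P$.

Let $T_p=\partial_p\Lambda^{-1}$. Since $\sum T_p^*T_p=1-\Lambda^{-2}$, (\ref{skew}) gives $\sum_pQ(T_pv)=Q(v)+O(\|v\|_0^2)$. Let $P_{(l)}=\sum(\partial_la_{jk})\partial_j\partial_k$. Lemma~\ref{oleinik}, applied to the Hessian of $\Lambda^{-1}v$, now yields $\|P_{(l)}v\|_{-1}\le C\en v$. For any $T\in\Psi^s$, the symbolic calculus gives
\[
[P,T]\in\sum_{l\ge1}\Psi^sY_l+\sum_{l\ge1}\Psi^{s-1}P_{(l)}+\Psi^s.
\]
Consequently,
\begin{equation}\label{e3}
\|[P,T]v\|_{-s}\le C\en v.
\end{equation}
If $R\in\Psi^s$ is a real operator and $s\ge0$, it follows that $\|PRv\|_{-s}\le Cn(v)$. By (\ref{e1}),
\begin{equation}\label{e4}
\en{Rv}\le C\bigl(n(v)+\|Rv\|_s\bigr).
\end{equation}

\emph{Step 2: brackets.} We claim that
\begin{equation}\label{br}
\|Y_Iv\|_{\epsilon-1}\le Cn(v),\qquad\epsilon=2\cdot4^{-|I|}.
\end{equation}
For $|I|=1$ we have $\|Y_jv\|_{-1/2}^2=(Y_jv,\Lambda^{-1}Y_jv)$, and the claim follows from (\ref{e2}) and (\ref{e4}) with $s=0$.

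Suppose that (\ref{br}) holds for $Y=Y_I$. Put $s=\epsilon/2$ and $T=\Lambda^{s-2}[Y_j,Y]\in\Psi^{s-1}$. Integrating by parts and commuting $T$ with the two vector fields, we find
\[
\|[Y_j,Y]v\|_{\epsilon/4-1}^2=([Y_j,Y]v,Tv)=(Y_jv,Rv)+O(\|Yv\|_{s-1}\|v\|_0),
\]
where $R\in(T-T^*)Y+\Psi^{s-1}\subset\Psi^s$. Here
\[
\|Rv\|_s\le C\|Yv\|_{\epsilon-1}+C\|v\|_0\le Cn(v).
\]
Thus (\ref{e2}) and (\ref{e4}) give (\ref{br}) for $[Y_j,Y]$.

So far the constants do not depend on $\varrho$. By inverting the Gram matrix in (\ref{type}), we can write each $\partial_j$ on $B_{3/4}$ as a combination of the $Y_I$, $|I|\le\ell$, with coefficients whose $C^1$ norms are at most $C\varrho^{-M''}$. With $\epsilon=2\cdot4^{-\ell}$ we obtain
\begin{equation}\label{sub}
\|v\|_\epsilon\le C\varrho^{-M''}n(v),\qquad v\in C_c^\infty(B_{1/2}).
\end{equation}

\emph{Step 3: iteration.} Let $\zeta_0,\zeta_1,\zeta_2\in C_c^\infty(B_{1/2})$, each equal to one near the support of the preceding one. Let $s\ge0$ and $J_s=\|\zeta_2u\|_s+\|\zeta_2Pu\|_s$. For $T_1=\Lambda^s\zeta_1$ we have $PT_1u=T_1Pu+[P,T_1]\zeta_2u$. Hence (\ref{e1}) and (\ref{skew}) give $\en{T_1u}\le CJ_s$.

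For $T=\zeta_0\Lambda^s\zeta_0$ we have
\[
PTu=TPu+[P,T]\Lambda^{-s}T_1u,\qquad[P,T]\Lambda^{-s}=[P,T\Lambda^{-s}]-T[P,\Lambda^{-s}].
\]
By (\ref{e3}), $n(Tu)\le CJ_s$. Then (\ref{sub}) yields $\|\zeta_0^2u\|_{s+\epsilon}\le C\varrho^{-M''}J_s$. We iterate this finitely many times, starting from $s=0$, and apply the Sobolev inequality. Undoing the scaling completes the proof.
\end{proof}

\section{The derivatives at an inward face}\label{inward}

Let $\delta_*$ be the minimum of $1$ and of those coordinates $x_i$ whose faces are inward. The following local estimate implies Proposition~\ref{apriori} by a covering argument.

\begin{proposition}\label{loc}
Consider a uniform family on $U$, a point $z_0\in U$, a neighborhood $U_0\Subset U$ of $z_0$, and integers $N$, $k$. There are a neighborhood $U_1$ of $z_0$ and constants $C$, $N'$ such that, for all smooth $u$,
\[
\|u\|_{C^N(U_1)}\le C\mathcal N,\qquad\text{where }\mathcal N=\sup_{U_0}\delta_*^k|u|+\|Pu\|_{C^{N'}(U_0)}.
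\]
\end{proposition}

In this section we prove the proposition when no absorbing face passes through $z_0$. Nonnegative coordinates that do not vanish at $z_0$ can be treated as real ones. We may thus assume that all $m$ faces pass through $z_0$, so that $\delta_*=\delta$. If $m=0$, then Proposition~\ref{int} applies directly, so let $m\ge1$.

Shrink $U_0$ so that $x_i\le1$ and $b_i\ge b_*>0$ on $U_0$ for $i\le m$. Fix a smooth function $0\le\zeta\le1$, with compact support in $U_0$, which equals one near $z_0$. We work on $\supp\zeta$, and it suffices to bound the derivatives of order at most $N-1$ for an arbitrary $N\ge1$. Fix $\theta>0$ such that
\begin{equation}\label{theta}
6N\theta\le1,\qquad6\theta c_{ii}\le b_*\quad(i\le m),
\end{equation}
and put $\mu=\frac12-\theta$. Write $f=Pu$, $v_\beta=\partial^\beta u$ and
\[
\Gamma(v,w)=a\nabla v\cdot\nabla w,\qquad\Gamma(v)=\Gamma(v,v).
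\]
All multi-indices have length at most $N$, and $\supp\beta=\{i\le m:\beta_i\ge1\}$. Since $V_iv=\Gamma(\log x_i,v)$ and $\Gamma(\log x_i)=c_{ii}/x_i$, we have
\begin{equation}\label{V}
|V_iv|\le Cx_i^{-1/2}\Gamma(v)^{1/2}.
\end{equation}

\subsection*{The differentiated equation}
Put $s_j=\sqrt{x_j}$ for $j\le m$ and $s_j=1$ for $j>m$, and define
\[
\pi_\beta=\prod_{i\le m}x_i^{\theta\beta_i},\qquad G=\max_\beta\pi_\beta|v_\beta|.
\]

\begin{lemma}\label{diff}
At interior points we have $(A+\sum_{i\le m}\beta_iV_i)v_\beta=R_\beta$, where
\[
|R_\beta|\le C\sum_{l:\,\beta_l\ge1}\sum_p\frac{s_p}{s_l}\Gamma(v_{\beta-e_l+e_p})^{1/2}+C\pi_\beta^{-1}\delta^{-2\theta}G+\|f\|_{C^N(U_0)}.
\]
\end{lemma}

\begin{proof}
Let $\hat a_{jk}=a_{jk}/(s_js_k)$, and regard it as a function of $s_1,\dots,s_m$ and $x_{m+1},\dots,x_{d+1}$. By (\ref{div}), the same formula with $x_i=s_i^2$ defines a smooth nonnegative definite matrix also for negative $s_i$. For a symmetric matrix $w$ and $l\le m$,
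\[
\sum_{j,k}(\partial_la_{jk})w_{jk}=\sum_kc_{lk}w_{lk}+\frac1{2s_l}\sum_{j,k}\frac{\partial\hat a_{jk}}{\partial s_l}\,s_js_kw_{jk}.
\]
For $l>m$ the left-hand side equals $\sum(\partial_l\hat a_{jk})s_js_kw_{jk}$. Apply Lemma~\ref{oleinik} to $\hat a$ and the matrix $(s_js_kw_{jk})$. In both cases, the term containing $\hat a$ is at most
\[
\frac C{s_l}\sum_ps_p\Bigl(\sum_{j,k}a_{jk}w_{jp}w_{kp}\Bigr)^{1/2}
\]
in absolute value. If $w$ is the Hessian of $v_{\beta-e_l}$, then $\sum_kc_{lk}w_{lk}=V_lv_\beta$, and the $p$th column of $w$ is $\nabla v_{\beta-e_l+e_p}$.

Now apply $\partial^\beta$ to $Pu=f$. The terms in which exactly one derivative falls on $a$ have just been treated. Apart from these and $Av_\beta$, Leibniz' rule gives bounded multiples of derivatives $v_\gamma$ with $|\gamma|\le|\beta|$ and $\gamma\le\beta+e_j+e_k$ for some $j$, $k$. For such $\gamma$ we have $\pi_\beta/\pi_\gamma\le\delta^{-2\theta}$.
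\end{proof}

\subsection*{The auxiliary function}
Fix a multi-index $\alpha$, and let $S=\supp\alpha$. Define
\[
\omega_\beta=\pi_\beta\prod_{i\in\supp\beta\setminus S}x_i^\mu,\qquad h_\beta=\omega_\beta v_\beta,\qquad\Phi_\alpha=h_\alpha^2+\varepsilon\sum_\beta h_\beta^2,
\]
where $\varepsilon>0$ will be chosen below. Note that the weights $\omega_\beta$ depend on $\alpha$, and that $h_\alpha=\pi_\alpha v_\alpha$. We have
\begin{equation}\label{h}
|h_\beta|\le G,\qquad|h_\beta|\le x_i^\mu G\quad\text{if }i\in\supp\beta\setminus S.
\end{equation}
Let $\Phi=\max_\alpha\Phi_\alpha$. We take $\varepsilon$ so small that $\varepsilon$ times the number of multi-indices is at most $1/2$. Then
\begin{equation}\label{comp}
G^2\le\Phi\le2G^2,\qquad h_\alpha^2\ge G^2/2\quad\text{wherever }\Phi_\alpha=\Phi.
\end{equation}
With $\alpha$ we associate the operator
\[
\mathcal B_\alpha=A+\sum_{i\in S}\lambda_iV_i,\qquad\lambda_i=(1-2\theta)\alpha_i.
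\]

\begin{lemma}\label{key}
If $\varepsilon$ is small enough, then
\[
\mathcal B_\alpha\Phi_\alpha\ge-C\delta^{-2\theta}\Phi_\alpha
\]
at every interior point at which $\Phi_\alpha=\Phi$ and $G\ge\|f\|_{C^N(U_0)}$.
\end{lemma}

\begin{proof}
Put
\[
D=\sum_\beta\omega_\beta^2\Gamma(v_\beta),\qquad H=\sum_{i\in S}\frac1{x_i}.
\]
Until $\varepsilon$ is fixed, the constants do not depend on it.

We first estimate the remainders. The quotient $\omega_{\gamma+e_i}/\omega_\gamma$ equals $x_i^\theta$ or $x_i^{1/2}$ if $i\le m$, and it equals one if $i>m$. Taking $\gamma=\beta-e_l$, we see that
\[
\frac{s_p}{s_l}\,\omega_\beta\le x_l^{-\mu}\omega_{\beta-e_l+e_p}\quad(l\le m),\qquad\frac{s_p}{s_l}\,\omega_\beta\le\omega_{\beta-e_l+e_p}\quad(l>m).
\]
Let $l\in\supp\beta$. By (\ref{h}), $x_l^{-\mu}|h_\beta|$ is at most $H^\mu G$ if $l\in S$, and at most $G$ if $l\notin S$. Lemma~\ref{diff} therefore gives
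\begin{equation}\label{rem}
|h_\beta\omega_\beta R_\beta|\le C\mathcal E,\qquad\mathcal E:=(1+H^\mu)GD^{1/2}+\delta^{-2\theta}G^2.
\end{equation}

Next write $\omega_\beta=\prod x_i^{\tau_i}$. By (\ref{div}), the quotients $a_{ij}/(x_ix_j)$ and $c_{ij}/x_j$ are bounded for distinct $i,j\le m$. The product rule thus gives
\begin{equation}\label{Bh}
\begin{aligned}
\mathcal B_\alpha h_\beta={}&\omega_\beta R_\beta+\sum_{i\le m}(\lambda_i+2\tau_i-\beta_i)\,\omega_\beta V_iv_\beta\\
&+\Bigl(\sum_{i\le m}\frac{\tau_i}{x_i}\bigl(b_i+(\lambda_i+\tau_i-1)c_{ii}\bigr)+O(1)\Bigr)h_\beta.
\end{aligned}
\end{equation}
We use this together with $\frac12\mathcal B_\alpha(h^2)=h\mathcal B_\alpha h+\Gamma(h)$.

If $\beta=\alpha$, then $\tau_i=\theta\alpha_i$, and the first sum in (\ref{Bh}) vanishes. For $i\in S$ we have $\lambda_i+\tau_i-1=(1-\theta)\alpha_i-1\ge-\theta$. By (\ref{theta}), the second sum is at least $\theta b_*H/2$. Using (\ref{comp}) and (\ref{rem}), we obtain
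\begin{equation}\label{gain}
\tfrac12\mathcal B_\alpha(h_\alpha^2)\ge\tfrac14\theta b_*HG^2-C\mathcal E.
\end{equation}

For a general $\beta$, only indices $i\in S\cup\supp\beta$ contribute to the sums in (\ref{Bh}). Since $2\mu-1=-2\theta$, (\ref{h}) gives
\[
\sum_{i\in S\cup\supp\beta}\frac{h_\beta^2}{x_i}\le\bigl(H+m\delta^{-2\theta}\bigr)G^2.
\]
Moreover,
\[
\Gamma(h_\beta)\ge\tfrac12\omega_\beta^2\Gamma(v_\beta)-C\sum_{i\in\supp\beta}h_\beta^2/x_i.
\]
We estimate the first sum in (\ref{Bh}) by (\ref{V}) and Young's inequality, and find
\begin{equation}\label{loss}
\tfrac12\mathcal B_\alpha(h_\beta^2)\ge\tfrac14\omega_\beta^2\Gamma(v_\beta)-CHG^2-C\mathcal E.
\end{equation}

Adding (\ref{gain}) and $\varepsilon$ times the sum of the inequalities (\ref{loss}) gives
\[
\tfrac12\mathcal B_\alpha\Phi_\alpha\ge\tfrac14\varepsilon D+\bigl(\tfrac14\theta b_*-C\varepsilon\bigr)HG^2-C\mathcal E.
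\]
Now fix $\varepsilon$ so that $C\varepsilon\le\theta b_*/8$. Since $2\mu<1$, two applications of Young's inequality yield
\[
C(1+H^\mu)GD^{1/2}\le\tfrac14\varepsilon D+\tfrac18\theta b_*HG^2+C'G^2.
\]
The lemma follows from (\ref{comp}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loc} when all faces through $z_0$ are inward]
By Proposition~\ref{int} and (\ref{comp}), there are $q_0$ and $N'\ge N$ such that
\begin{equation}\label{poly}
\Phi\le C\delta^{-2q_0}\mathcal N^2\qquad\text{on }\supp\zeta.
\end{equation}
Choose $q\ge\max\{1,4q_0/(3\theta)\}$ and put
\[
\psi=\sum_{i\le m}x_i^{1-3\theta}.
\]
Since $u$ is smooth up to the boundary, $\zeta^qe^\psi\Phi$ attains its maximum at some point $z_1$. We claim that this maximum is at most $C\mathcal N^2$.

We may assume that the maximum is positive, and that $G(z_1)\ge\|f\|_{C^N(U_0)}$. Choose $\alpha$ with $\Phi_\alpha(z_1)=\Phi(z_1)$. Then $z_1$ also maximizes $\zeta^qe^\psi\Phi_\alpha$.

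The point $z_1$ lies in the interior. Indeed, suppose that $x_i=0$ at $z_1$, and increase $x_i$ to a small $s>0$. The terms of $\Phi_\alpha$ that contain a positive power of $x_i$ vanish at $z_1$ and cannot decrease. The other terms, and $\zeta$, change by $O(s)$. On the other hand, $\psi$ increases by $s^{1-3\theta}$. This contradicts maximality.

By (\ref{div}) and (\ref{theta}),
\[
\mathcal B_\alpha\psi=(1-3\theta)\sum_{i\le m}x_i^{-3\theta}\bigl(b_i+(\lambda_i-3\theta)c_{ii}\bigr)+O(1)\ge\tfrac14b_*\delta^{-3\theta}-C,
\]
and $\Gamma(\psi)\le C$. Let $\phi=q\log\zeta+\psi$. At $z_1$ we have $\nabla\log\Phi_\alpha=-\nabla\phi$, so Lemma~\ref{key} gives
\[
0\ge\mathcal B_\alpha(\phi+\log\Phi_\alpha)=\mathcal B_\alpha\phi-\Gamma(\phi)+\frac{\mathcal B_\alpha\Phi_\alpha}{\Phi_\alpha}\ge\tfrac14b_*\delta^{-3\theta}-C\zeta^{-2}-C\delta^{-2\theta}.
\]
Consequently, $\delta^{-3\theta}\le C\zeta^{-2}$ at $z_1$. By (\ref{poly}) and the choice of $q$, we get $\zeta^q\Phi\le C\mathcal N^2$ at $z_1$, which proves the claim.

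Where $\zeta=1$ we thus have $G\le C\mathcal N$. In particular,
\[
|\partial^\beta u|\le C\delta^{-N\theta}\mathcal N,\qquad|\beta|\le N.
\]
Since $N\theta<1$, we may integrate this bound in the direction $e_1+\dots+e_m$. It follows that all derivatives of order at most $N-1$ are bounded by $C\mathcal N$ in a neighborhood of $z_0$.
\end{proof}

\section{The derivatives at an absorbing face}\label{absorbing}

An absorbing face can be turned into an inward one by subtracting the boundary values and dividing by the normal coordinate. This is a Doob transform, of the kind used for elliptic Kimura operators; compare \cite{EP}.

\begin{proof}[Proof of Proposition~\ref{loc} in general]
We use induction on the number of absorbing faces through $z_0$, in all dimensions simultaneously. The case of no such face was treated in Section~\ref{inward}. Suppose that $\{x_1=0\}$ is absorbing and passes through $z_0$. We may take $U_0$ to be a box.

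Let $u_0$ be the restriction of $u$ to this face, extended to be independent of $x_1$. On the face, $u_0$ solves the restricted equation, with right-hand side the restriction of $f=Pu$. The restricted operators form a uniform family with one absorbing face less. By induction, for any prescribed $N_1$, the $C^{N_1}$ norm of $u_0$ near $z_0$ is at most $C\mathcal N$ if $N'$ is large enough.

The function $w=(u-u_0)/x_1$ is smooth. The product rule gives
\[
P'w=f',\qquad P'=P+2V_1+\frac{b_1}{x_1},\qquad f'=\frac{f-Pu_0}{x_1}.
\]
The coefficient $b_1/x_1$ is smooth. Since $f-Pu_0$ vanishes on the face, $f'$ is smooth as well. Its $C^j$ norm on a small box around $z_0$ is controlled by $\|f\|_{C^{j+1}}+\|u_0\|_{C^{j+3}}$.

We check that the operators $P'$ form a uniform family near $z_0$. On $\{x_1=0\}$ the normal drift is now $2c_{11}>0$, so this face is inward. On the other faces the normal drift is unchanged, by (\ref{div}). The fields $Y_j$, $j\ge1$, are unchanged, and $Y_0=Y_0'-2Y_1/x_1$. By induction on $|I|$, each $Y_I$ is a linear combination of brackets $Y'_J$, $|J|\le|I|$, whose coefficients and their derivatives are bounded by powers of $1/x_1$. Hence (\ref{type}) holds for $P'$ with a larger $M$. The same argument applies on each intersection of the remaining absorbing faces.

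The weight associated with $P'$ is $\delta_*'=\min\{\delta_*,x_1\}$, and
\[
(\delta_*')^{k+1}|w|\le\delta_*^k(|u|+|u_0|)\le2\mathcal N.
\]
The induction hypothesis, applied to $P'$ with $k+1$ in place of $k$, bounds $w$ in $C^N$ near $z_0$ by $C\mathcal N$, provided $N_1$ is chosen large enough. Since $u=u_0+x_1w$, the proof is complete.
\end{proof}

This finishes the proofs of Proposition~\ref{apriori} and of Theorems~\ref{thm} and~\ref{local}.

\section{Models with analytic coefficients}\label{analytic}

Most models in use have polynomial or analytic coefficients. For these, Assumption~\ref{ass} reduces to a condition at interior points, and it is also necessary.

\begin{theorem}\label{iff}
Assume Hypothesis~\ref{hyp}, and suppose that $a$ and $b$ extend to real analytic functions in a neighborhood of $E\times\R$. Consider the following condition: the bracket condition holds for $P$ in the interior of $E\times\R$, and for the restriction of $P$ in the relative interior of each intersection of absorbing faces.
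\begin{enumerate}
\item If the condition holds, then all the conclusions of Theorem~\ref{thm} are valid.
\item If it fails, then there are times $t_0<T$ and an indicator function $g$ such that $u(\cdot,t_0)$ is discontinuous, whichever weak solutions are used in (\ref{price}).
\end{enumerate}
\end{theorem}

In particular, suppose that all faces are inward. If every bounded Borel claim of every maturity has a price that is continuous in the interior, then all these prices are smooth up to the boundary.

\begin{proof}
(1) We verify (\ref{type}) for $P$; the restrictions are treated in the same way. Let $K$ be a small closed cube centered at a point of $E\times\R$, and put
\[
F_\ell=\det\sum_{|I|\le\ell}Y_IY_I^{\mathsf T}.
\]
The ring of germs of analytic functions on $K$ is Noetherian \cite{Fr}. The zero sets of the functions $F_\ell$ decrease with $\ell$, so in $K$ they are eventually constant. Hence, for some $\ell$, the function $F_\ell$ vanishes in $K\cap(E\times\R)$ only where $\delta=0$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} gives $\delta^M\le CF_\ell$ on this set for some $M$. Since the eigenvalues of the matrix are bounded, (\ref{type}) follows.

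(2) A solution that starts on an absorbing face stays there. We may therefore assume that the bracket condition fails for $P$ itself, at an interior point $z_0=(x_0,t_0)$. By Nagano's theorem \cite{N}, analytic vector fields have an integral manifold through every point, whose dimension is the rank of their Lie algebra there. Thus, near $z_0$, there is a submanifold $\Sigma\ni z_0$ of positive codimension to which all the $Y_j$ are tangent. Write $\Sigma=\{\varphi=0\}$, where $\varphi=(\varphi_1,\dots,\varphi_k)$ has differential of full rank.

We show that $\Gamma(\varphi_p)=O(|\varphi|^2)$ and $A\varphi_p=O(|\varphi|)$. Tangency means that $a\nabla\varphi_p=0$ on $\Sigma$. Hence $a\nabla\varphi_p=\sum_q\varphi_qZ_{pq}$ for smooth vector fields $Z_{pq}$. The function $\Gamma(\varphi_p)$ is smooth and nonnegative and vanishes on $\Sigma$, so it is $O(|\varphi|^2)$. By the Cauchy--Schwarz inequality,
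\[
\sum_q\varphi_q\,Z_{pq}\varphi_{p'}=\Gamma(\varphi_p,\varphi_{p'})=O(|\varphi|^2).
\]
It follows that $Z_{pq}\varphi_{p'}=0$ on $\Sigma$ for all $p$, $q$ and $p'$. Consequently, $A\varphi_p=\operatorname{div}(a\nabla\varphi_p)+Y_0\varphi_p$ vanishes on $\Sigma$, as required.

Let $K$ be a small closed ball around $z_0$. As long as $(X(s),s)$ stays in $K$, the drift and the volatility of $\varphi(X(s),s)$ are $O(|\varphi|)$. If this process starts at zero, it stays there, by Gronwall's lemma. Otherwise it does not reach zero, by It\^o's formula for $\log|\varphi|^2$.

Let $g$ be the indicator function of $\{x:(x,T)\in\Sigma\cap K\}$. By (\ref{moment}) we can choose $T$ so close to $t_0$ that, for $x$ near $x_0$, the probability of leaving $K$ by time $T$ is at most $1/4$. We can also arrange that the discount factor is at least $2/3$ on paths that stay in $K$. Then $u(x_0,t_0)\ge1/2$, whereas $u(x,t_0)\le1/4$ for all $x$ near $x_0$ with $(x,t_0)\notin\Sigma$. Since $Y_0$ is tangent to $\Sigma$ and has time component one, such points $x$ exist arbitrarily close to $x_0$. Thus $u(\cdot,t_0)$ is discontinuous at $x_0$.
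\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBP} Athreya, S. R., Barlow, M. T., Bass, R. F. and Perkins, E. A. (2002). Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} \textbf{123} 484--520.

\bibitem{BKX} Bayraktar, E., Kardaras, C. and Xing, H. (2012). Valuation equations for stochastic volatility models. \emph{SIAM J. Financial Math.} \textbf{3} 351--373.

\bibitem{BM} Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{67} 5--42.

\bibitem{DH} Daskalopoulos, P. and Hamilton, R. (1998). Regularity of the free boundary for the porous medium equation. \emph{J. Amer. Math. Soc.} \textbf{11} 899--965.

\bibitem{DP} Dawson, D. A. and Perkins, E. A. (2006). On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} \textbf{50} 323--383.

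\bibitem{DeB} DeBlassie, D. (2004). Uniqueness for diffusions degenerating at the boundary of a smooth bounded set. \emph{Ann. Probab.} \textbf{32} 3167--3190.

\bibitem{ET10} Ekstr\"om, E. and Tysk, J. (2010). The Black--Scholes equation in stochastic volatility models. \emph{J. Math. Anal. Appl.} \textbf{368} 498--507.

\bibitem{ET} Ekstr\"om, E. and Tysk, J. (2011). Boundary conditions for the single-factor term structure equation. \emph{Ann. Appl. Probab.} \textbf{21} 332--350.

\bibitem{EM} Epstein, C. L. and Mazzeo, R. (2013). \emph{Degenerate Diffusion Operators Arising in Population Biology}. Ann. of Math. Stud. \textbf{185}. Princeton Univ. Press.

\bibitem{EP} Epstein, C. L. and Pop, C. A. (2016). Transition probabilities for degenerate diffusions arising in population genetics. arXiv:1608.02119.

\bibitem{Eth} Ethier, S. N. (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} \textbf{29} 483--493.

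\bibitem{Fe} Feehan, P. M. N. (2012). Maximum principles for boundary-degenerate second-order linear elliptic differential operators. arXiv:1204.6613.

\bibitem{FP} Feehan, P. M. N. and Pop, C. A. (2014). Schauder a priori estimates and regularity of solutions to boundary-degenerate elliptic linear second-order partial differential equations. \emph{J. Differential Equations} \textbf{256} 895--956.

\bibitem{FMS} Filipovi\'c, D., Mayerhofer, E. and Schneider, P. (2013). Density approximations for multivariate affine jump-diffusion processes. \emph{J. Econometrics} \textbf{176} 93--111.

\bibitem{Fr} Frisch, J. (1967). Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.} \textbf{4} 118--138.

\bibitem{HLW} Heston, S. L., Loewenstein, M. and Willard, G. A. (2007). Options and bubbles. \emph{Rev. Financ. Stud.} \textbf{20} 359--390.

\bibitem{H} H\"ormander, L. (1967). Hypoelliptic second order differential equations. \emph{Acta Math.} \textbf{119} 147--171.

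\bibitem{K} Kohn, J. J. (1973). Pseudo-differential operators and hypoellipticity. \emph{Proc. Sympos. Pure Math.} \textbf{23} 61--69.

\bibitem{KN} Kohn, J. J. and Nirenberg, L. (1967). Degenerate elliptic-parabolic equations of second order. \emph{Comm. Pure Appl. Math.} \textbf{20} 797--872.

\bibitem{KS} Kusuoka, S. and Stroock, D. (1985). Applications of the Malliavin calculus, II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{32} 1--76.

\bibitem{N} Nagano, T. (1966). Linear differential systems with singularities and an application to transitive Lie algebras. \emph{J. Math. Soc. Japan} \textbf{18} 398--404.

\bibitem{OR} Ole\u{\i}nik, O. A. and Radkevi\v{c}, E. V. (1973). \emph{Second Order Equations with Nonnegative Characteristic Form}. Plenum Press, New York.

\bibitem{SV} Stroock, D. W. and Varadhan, S. R. S. (1979). \emph{Multidimensional Diffusion Processes}. Springer, Berlin.

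\end{thebibliography}

\end{document}
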